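\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{examples}[definition]{Examples}
\newenvironment{pf}{\noindent{\em Proof: }}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\gr}{G\rightrightarrows M}
\newcommand{\lf}[1]{\overleftarrow{#1}}
\newcommand{\rt}[1]{\overrightarrow{#1}}
\newcommand{\Lie}{{\cal L}}
\newcommand{\tL}{\tilde\Lambda}

\begin{document}
\title{\bf JACOBI GROUPOIDS AND THE POINCAR\'E LEMMA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Iglesias-Ponte and Marrero which
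relates Jacobi groupoids to generalized Lie bialgebroids. The structure on
the groupoid is obtained by taking the primitive of a closed vector-valued
1-form on each target fiber.
\end{abstract}

\section{Introduction}
A Jacobi groupoid is a Lie groupoid $\gr$ with a Jacobi structure
$(\Lambda,E)$ and a multiplicative function $\sigma$ such that the bundle map
$T^*G\times\R\to TG\times\R$ defined by $(\Lambda,E)$ preserves certain
products which depend on $\sigma$. This notion, which includes Poisson
groupoids \cite{We} and contact groupoids, is due to Iglesias-Ponte and
Marrero \cite{IM}. Their main theorem consists of the following two
statements, where $A$ is the Lie algebroid of $G$.

$\bullet$ {\it A Jacobi groupoid structure on $G$ induces a generalized Lie
bialgebroid $((A,\phi_0),(A^*,X_0))$ (see Theorem \ref{down}).}

$\bullet$ {\it If the source fibers of $G$ are connected and simply connected,
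every generalized Lie bialgebroid $((A,\phi_0),(A^*,X_0))$ is induced by
exactly one Jacobi groupoid structure $(\Lambda,E,\sigma)$ on $G$ (see Theorem
\ref{up}).}

In \cite{IM} the second statement is reduced, by passing to $G\times\R$, to
the integration theorem for Lie bialgebroids of Mackenzie and Xu \cite{MX}
(see \cite{BGG} for a systematic account of this passage). That theorem
carries the difficulty, and the proofs of it known to us all integrate
something on a larger auxiliary space. Mackenzie and Xu integrate a morphism
between the Lie algebroids of $T^*G$ and $TG$. Iglesias-Ponte, Laurent-Gengoux
and Xu \cite{ILX} work on the space of $A$-paths. Bursztyn and Cabrera
\cite{BC} and Bursztyn and Drummond \cite{BD} describe the Lie algebroid of
$T^*G\oplus T^*G$ by linear and core sections, integrate a cocycle on it and
then recognize the resulting function as a tensor. Li-Bland and Meinrenken
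\cite{LM} construct an action of the jet groupoid on a Courant algebroid.

Our purpose is to show that these constructions can be dispensed with. On a
Lie groupoid, let $\delta$ be the differential of the dual Lie algebroid. The
2-vector $\Pi$ that one seeks must satisfy
$$[\Pi,\alpha^*f]=\lf{\delta f},\qquad [\Pi,\lf X]=\lf{\delta X},$$
for functions $f$ on the base and sections $X$ of the Lie algebroid. The first
equation is algebraic. It determines $\Pi$ up to a 2-vector tangent to the
source fibers, and right translations trivialize the bundle of these 2-vectors
along each target fiber. In this trivialization the second equation asks for a
primitive of a 1-form, and the bialgebroid axiom says that this form is
closed. So the Poincar\'e lemma produces $\Pi$. We use no integration theorem,
not even Lie's second theorem, and no result of \cite{IM}. The Lie algebroids
of the tangent, cotangent and jet groupoids never appear.

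We have not found this construction (Theorem \ref{core}) in the literature.
For a Lie group it is the classical one, in which the right translate of $\Pi$
to the identity is obtained by integrating a cocycle \cite{LW}. For groupoids,
its nearest relatives are the cocycle method of \cite{BC,BD} and the splitting
of a multiplicative multivector into a jet groupoid cocycle and an algebraic
term in \cite{CLL}, where the formula is credited to the authors of
\cite{ILX}. The remaining ingredients are known, and we include short proofs
of them. Proposition \ref{mult} is a criterion from \cite{BD}, with earlier
forms in \cite{ILX,Xu}. Lemma \ref{alg} is essentially in \cite{GM,IM1}, and
Lemmas \ref{pois} and \ref{ident} are versions of results of \cite{IM}. The
idea of deducing the Jacobi identity from a uniqueness property comes from
\cite{LW,MX}.

Section 2 collects the definitions. Section 3 contains the construction of
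$\Pi$, and in Section 4 we deduce the two statements above.

{\bf Notation:} We write $d$ for the de Rham differential, $\Lie$ for the Lie
derivative and $i(\cdot)$ for contraction in the first argument. For a
2-vector $\Pi$ we put $\#_\Pi\omega=i(\omega)\Pi$. A submanifold is {\em
coisotropic} for $\Pi$ if $\Pi$ vanishes on pairs of conormal covectors. The
base and the fibers of a Lie groupoid are Hausdorff, but the groupoid itself
need not be.

\section{Jacobi structures, Lie groupoids and generalized Lie bialgebroids}
\subsection{Jacobi structures}
A 2-vector $\Lambda$ and a vector field $E$ on a manifold $G$ form a {\em
Jacobi structure} if $\{F,F'\}=\Lambda(dF,dF')+FE(F')-F'E(F)$ is a Lie
bracket. The 2-vector
\begin{equation}\label{tL}
\tL=e^{-t}(\Lambda+\partial_t\wedge E)
\end{equation}
on $G\times\R$ satisfies $\tL(d(e^tF),d(e^tF'))=e^t\{F,F'\}$, and the
differentials $d(e^tF)$ span the cotangent spaces. Hence $(\Lambda,E)$ is
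Jacobi if and only if $\tL$ is Poisson \cite{Li}.

\subsection{Lie algebroids}
Let $A\to M$ be a Lie algebroid with anchor $\rho$. Throughout, $f,f'$ are
functions on $M$, $X,Y$ are sections of $A$, and $P,Q$ are sections of
$\wedge^pA$ and $\wedge^qA$. We use the Schouten bracket with the signs of
\cite{KS}: $[P,Q]=-(-1)^{(p-1)(q-1)}[Q,P]$, and $[P,\cdot\,]$ is a derivation
of degree $p-1$ of the wedge product and of the bracket. In particular, for a
2-vector $\Pi$, a function $F$ and a vector field $U$ on a manifold,
$$[\Pi,F]=-i(dF)\Pi,\qquad [\Pi,U]=-\Lie_U\Pi .$$
A degree 1 derivation $\delta$ of $(\Gamma(\wedge A),\wedge)$ is a {\em
2-differential} \cite{ILX} if
\begin{equation}\label{Delta}
\Delta(P,Q):=\delta[P,Q]-[\delta P,Q]-(-1)^{p-1}[P,\delta Q]
\end{equation}
vanishes identically. For any degree 1 derivation $\delta$, the map $\Delta$
has the same graded skew-symmetry as the bracket. It is also a derivation of
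the wedge product in each argument, since a graded commutator of derivations
is a derivation.

An anchor $\rho_*:A^*\to TM$ together with a skew bracket $[\,,]_*$ on
$\Gamma(A^*)$ obeying the Leibniz rule is equivalent to a degree 1 derivation
$d_*$ of $\Gamma(\wedge A)$, through
\begin{equation}\label{koszul}
d_*f(\omega)=\rho_*(\omega)f,\qquad
d_*X(\omega,\nu)=\rho_*(\omega)(\nu(X))-\rho_*(\nu)(\omega(X))
-[\omega,\nu]_*(X).
\end{equation}
These data make $A^*$ a Lie algebroid exactly when $d_*^2=0$.

\subsection{Lie groupoids}\label{groupoids}
The facts in this subsection are standard (see \cite{Mk}). Let $\gr$ be a Lie
groupoid with source $\alpha$ and target $\beta$, the product $gh$ being
defined when $\alpha(g)=\beta(h)$. We identify $M$ with the units. Inversion
exchanges the $\alpha$-fibers and the $\beta$-fibers, so connectivity
assumptions may be placed on either family.

The Lie algebroid of $G$ is $A=\ker\beta_*|_M$. The left-invariant extension
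$P\mapsto\lf P$, with $\lf f=\alpha^*f$, is injective and preserves wedge
products and brackets. We denote by $\rt X$ the right-invariant vector field
equal to $X-\rho(X)$ on $M$. The fields $\lf X$ span $\ker\beta_*$, the fields
$\rt X$ span $\ker\alpha_*$, and $[\lf X,\rt Y]=0$.

If $V\to M$ is a vector bundle, $\beta^*V$ is canonically trivial on each
$\beta$-fiber. Thus the de Rham differential $d_\beta$ of the fibers acts on
$\beta^*V$-valued forms along them. Now, a $k$-vector $W$ satisfies
$[W,\alpha^*f]=0$ for all $f$ if and only if it is a section of
$\wedge^k\ker\alpha_*$. We identify this bundle with $\beta^*\wedge^kA$ by
means of the fields $\rt Y$. Since they commute with $\lf X$,
\begin{equation}\label{key}
\Lie_{\lf X}W=(d_\beta W)(\lf X),\qquad\mbox{for }
W\in\Gamma(\wedge^k\ker\alpha_*)=\Gamma(\beta^*\wedge^kA).
\end{equation}

The product $vw$ of tangent vectors is given by the differential of the
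multiplication. Covectors $\xi\in T_g^*G$ and $\eta\in T^*_hG$ are composable
if there is a covector $\xi\eta\in T^*_{gh}G$, necessarily unique, such that
\begin{equation}\label{cot}
(\xi\eta)(vw)=\xi(v)+\eta(w),\qquad\mbox{for all composable }
v\in T_gG,\ w\in T_hG.
\end{equation}
This makes $T^*G$ a groupoid over $A^*$, with source
$\tilde\alpha(\xi)(X)=\xi(\lf X)$ and target $\tilde\beta(\xi)(X)=\xi(\rt X)$.
Its units form the conormal bundle of $M$, which is identified with $A^*$ by
restriction to $A$.

\subsection{Generalized Lie bialgebroids}
Let $A$ and $A^*$ be Lie algebroids, with 1-cocycles $\phi_0\in\Gamma(A^*)$
and $X_0\in\Gamma(A)$, respectively. Put
$$DP=d_*P+X_0\wedge P,\qquad X\cdot P=[X,P]+(1-p)\phi_0(X)P,\qquad
d_{\phi_0}f=\rho^*df+f\phi_0 .$$

\begin{definition}
The pair $((A,\phi_0),(A^*,X_0))$ is a {\em generalized Lie bialgebroid} if,
for all $X$, $Y$, $P$ and $f$,
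\begin{align}
&D[X,Y]=X\cdot DY-Y\cdot DX,\label{B1}\\
&D\,i(\phi_0)P+i(\phi_0)DP+X_0\cdot P=0,\label{B2}\\
&D(X\cdot f)=X\cdot Df-i(d_{\phi_0}f)DX.\label{B3}
\end{align}
\end{definition}

\begin{remark}{\rm
Two forms of the definition are given in \cite{IM}, and are stated there to be
equivalent. One consists of (\ref{B1}) and (\ref{B2}). The other, from
\cite{GM}, asks that $D$ be a derivation of the $\phi_0$-Schouten bracket, and
(\ref{B3}) is this rule for the pair $(X,f)$. Lemma \ref{alg} shows that
(\ref{B3}) follows from (\ref{B1}) and (\ref{B2}) unless $A$ has rank one. In
rank one the integration theorem is false without (\ref{B3}) (see Examples
\ref{ex}), so the second form must be understood. Thus no generality is lost
by listing (\ref{B3}).}
\end{remark}

\subsection{Jacobi groupoids}
Let $\sigma:G\to\R$ be {\em multiplicative}, that is,
$\sigma(gh)=\sigma(g)+\sigma(h)$. Then, with $\phi_0=d\sigma|_A$,
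\begin{equation}\label{sigma}
\sigma|_M=0,\qquad \lf X(\sigma)=\alpha^*(\phi_0(X)),
\end{equation}
and consequently $\phi_0$ is a 1-cocycle. Following \cite{IM}, consider the
groupoids $TG\times\R$ and $T^*G\times\R$ whose products over a composable
pair $(g,h)$ are
\begin{align}
(v,\lambda)\,(w,\lambda+v(\sigma))&=(vw,\lambda),\label{TGR}\\
(\omega,\gamma)\,(\nu,\zeta)&=
\big((\omega+e^{\sigma(g)}\zeta\,d\sigma)(e^{\sigma(g)}\nu),\
\gamma+e^{\sigma(g)}\zeta\big).\label{T*GR}
\end{align}
Each is defined exactly when its right-hand side is. For (\ref{T*GR}) this
means that $e^{-\sigma(g)}\tilde\alpha(\omega)=\tilde\beta(\nu)-\zeta\phi_0$.
Only these formulas will be needed, because a map of groupoids is a morphism,
over some map of the bases, if and only if it preserves composability and
products.

\begin{definition}{\rm \cite{IM}}
If $(\Lambda,E)$ is a Jacobi structure on $G$, then $(\gr,\Lambda,E,\sigma)$
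is a {\em Jacobi groupoid} when
$\#_{(\Lambda,E)}(\omega,\gamma)=(\#_\Lambda\omega+\gamma E,-\omega(E))$
defines a morphism $T^*G\times\R\to TG\times\R$.
\end{definition}

Applying this morphism to $(0_g,1)(0_h,0)=(0_{gh},1)$ gives $E_g0_h=E_{gh}$.
So $E$ is right-invariant, and $E=-\rt{X_0}$ for a unique $X_0\in\Gamma(A)$.
The data {\em induced} by the Jacobi groupoid are $\phi_0$, $X_0$ and
\begin{equation}\label{induced}
\rho_*(\omega)=\alpha_*\#_\Lambda\omega,\qquad
[\omega,\nu]_*=\big([\omega,\nu]_\Lambda-i(E)(\omega\wedge\nu)\big)\big|_A .
\end{equation}
Here $\omega,\nu\in\Gamma(A^*)$ are regarded as conormal to $M$ and are
locally extended to 1-forms on $G$, and
$[\omega,\nu]_\Lambda=\Lie_{\#_\Lambda\omega}\nu-\Lie_{\#_\Lambda\nu}\omega
-d(\Lambda(\omega,\nu))$. We will see in Lemma \ref{ident} that the choice of
extensions is irrelevant.

\section{Multiplicative 2-vectors and 2-differentials}
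In this Section $\gr$ is a Lie groupoid with Lie algebroid $A$. A 2-vector
$\Pi$ on $G$ is {\em multiplicative} if $\#_\Pi:T^*G\to TG$ is a morphism.

\subsection{A criterion for multiplicativity}
\begin{proposition}\label{mult}
If $\Pi$ is multiplicative, there is a unique 2-differential $\delta$ such
that
\begin{equation}\label{star}
M\mbox{ is coisotropic for }\Pi\qquad\mbox{and}\qquad
[\Pi,\lf P]=\lf{\delta P}\ \mbox{ for all }P.
\end{equation}
Conversely, if the $\beta$-fibers are connected, a 2-vector satisfying
(\ref{star}) for some $\delta$ is multiplicative.
\end{proposition}
\begin{pf}
Let $K_{g,h}$ be the vector space of composable pairs $k=(\xi,\eta)$ over
$(g,h)$, and define a skew form on it by
$$C(k,k')=\Pi(\xi\eta,\xi'\eta')-\Pi(\xi,\xi')-\Pi(\eta,\eta').$$
By (\ref{cot}), the triples $(\xi',\eta',-\xi'\eta')$ form the conormal space
of the graph of the multiplication. So $C(k,\cdot\,)=0$ says that
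$(\#_\Pi\xi,\#_\Pi\eta,\#_\Pi(\xi\eta))$ is tangent to this graph. Hence $\Pi$
is multiplicative if and only if $C=0$.

For a $p$-vector $W$ put
$W^\circ(k_1,\dots,k_p)=W(\xi_1\eta_1,\dots,\xi_p\eta_p)
-W(\eta_1,\dots,\eta_p)$. Then $W^\circ=0$ if and only if $W$ is
left-invariant. Indeed, left invariance means that $W(\xi_1,\dots,\xi_p)$
depends only on the sources $\tilde\alpha(\xi_j)$. This implies $W^\circ=0$,
and it follows from $W^\circ=0$ on taking the $\eta_j$ to be units.

We make three observations.
\begin{itemize}
\item[{\it i)}] If $u,u'$ are the units at the sources of $\xi,\xi'$, then
$C((\xi,u),(\xi',u'))=-\Pi(u,u')$.
\item[{\it ii)}] Since $0_g\,(d\alpha^*f)_h=(d\alpha^*f)_{gh}$, we have
$C((0,d\alpha^*f),k)=-[\Pi,\alpha^*f]^\circ(k)$.
\item[{\it iii)}] The local flow $\varphi_s$ of $\lf X$ satisfies
$\varphi_s(gh)=g\varphi_s(h)$. Writing $\eta_s=(\varphi_s^{-1})^*\eta$, we get
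$\xi\eta_s=(\xi\eta)_s$ from (\ref{cot}). Thus $k\mapsto k_s=(\xi,\eta_s)$ is
an isomorphism $K_{g,h}\to K_{g,\varphi_s(h)}$, and
$$\frac{d}{ds}\,C(k_s,k'_s)=-[\Pi,\lf X]^\circ(k_s,k'_s).$$
\end{itemize}
If $C=0$, they show that $M$ is coisotropic and that $[\Pi,\alpha^*f]$ and
$[\Pi,\lf X]$ are left-invariant. By the Leibniz rule, $[\Pi,\cdot\,]$
preserves the left-invariant multivectors, and its restriction to them is the
required 2-differential.

Conversely, assume (\ref{star}) and fix $g$. When $h$ is the unit $\alpha(g)$,
any $(\xi,\eta)\in K_{g,h}$ is the sum of $(\xi,u)$, with $u$ as in {\it i)},
and $(0,\eta-u)$. The covector $\eta-u$ has target zero, so it annihilates
$\ker\alpha_*$ and has the form $d\alpha^*f$. By {\it i)} and {\it ii)}, $C$
vanishes on $K_{g,\alpha(g)}$. By {\it iii)}, it then vanishes on $K_{g,h}$
for every $h$ which can be reached from $\alpha(g)$ by successive flows of
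left-invariant vector fields. These are all the points of the connected fiber
$\beta^{-1}(\alpha(g))$.
\end{pf}

Note that (\ref{star}) and the graded Jacobi identity give
\begin{equation}\label{square}
[[\Pi,\Pi],\lf P]=2\,\lf{\delta^2P}.
\end{equation}

\subsection{Construction of the 2-vector}
In this subsection the $\beta$-fibers are connected and simply connected. We
need the fact that closed 1-forms on them are exact, in the following form.

\begin{lemma}\label{poincare}
Let ${\cal S}\to G$ be an affine bundle modelled on $\beta^*V$. Suppose that
each local section $u$ determines, on its domain, a $d_\beta$-closed
$\beta^*V$-valued 1-form $\theta_u$ along the $\beta$-fibers, and that
$\theta_u-\theta_{u'}=d_\beta(u-u')$ on overlaps. Then every section of
${\cal S}|_M$ extends uniquely to a section $u$ of ${\cal S}$ with
$\theta_u=0$.
\end{lemma}
\begin{pf}
Cover $G$ by boxes $O\times B$, where $B$ is a ball and $\beta$ is the
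projection onto $O$, over which ${\cal S}$ has a section $u_0$. Radial
integration in $B$ gives a smooth $w$ with $\theta_{u_0}=d_\beta w$, so
$u_1=u_0-w$ is a solution on the box. Two local solutions differ by a section
which is locally constant along the fibers. By simple connectivity, the value
prescribed at $x\in M$ continues in exactly one way to a solution along
$\beta^{-1}(x)$. This defines $u$, and it remains to see that $u$ is smooth.

On a box, $u-u_1$ depends only on the point of $O$. Hence $u$ is smooth near
$M$, where its values are prescribed. For the same reason, if $u$ is smooth
near one point of a slice $\{x\}\times B$, it is smooth near all of them. The
fibers being connected, $u$ is smooth everywhere.
\end{pf}

\begin{theorem}\label{core}
For every 2-differential $\delta$ of $A$ there is a unique 2-vector $\Pi$ on
$G$ satisfying (\ref{star}). It is multiplicative, and it is Poisson if
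$\delta^2=0$.
\end{theorem}
\begin{pf}
It suffices to solve the equation in (\ref{star}) for $P=f$ and for $P=X$.

{\it First step: $P=f$.} Let
$${\cal S}_g=\{\pi\in\wedge^2T_gG\ :\ i(d\alpha^*f)\pi=-\lf{\delta f}(g)
\mbox{ for all }f\}.$$
As $\delta f$ depends linearly and pointwise on $df$, this prescribes the
values of $\pi$ when one argument lies in the subbundle
$\alpha^*T^*M\subseteq T^*G$. The prescription is skew-symmetric on that
subbundle, because
$$\rho(\delta f)f'+\rho(\delta f')f=\delta[f,f']=0.$$
The values of $\pi$ on pairs of covectors in a complementary subbundle remain
free. So ${\cal S}$ is an affine bundle modelled on
$\wedge^2\ker\alpha_*=\beta^*\wedge^2A$. Along $M$ the conormal bundle is such
a complement. Hence ${\cal S}|_M$ has exactly one section for which $M$ is
coisotropic.

{\it Second step: $P=X$.} For a local section $\pi$ of ${\cal S}$ put
$$\theta_\pi(P)=\lf{\delta P}-[\pi,\lf P].$$
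This vanishes on functions. Both $\delta$ and $[\pi,\cdot\,]$ are derivations
of the wedge product and of the bracket, so applying $\theta_\pi$ to $[X,f]$,
$fX$ and $[X,Y]$ gives
$$[\theta_\pi(X),\alpha^*f]=0,\qquad
\theta_\pi(fX)=(\alpha^*f)\,\theta_\pi(X),$$
$$\theta_\pi([X,Y])=\Lie_{\lf X}\theta_\pi(Y)-\Lie_{\lf Y}\theta_\pi(X).$$
The first two identities say that $\lf X\mapsto\theta_\pi(X)$ is a 1-form
along the $\beta$-fibers with values in $\beta^*\wedge^2A$. By (\ref{key}),
the third says that it is closed, and moreover
$\theta_\pi-\theta_{\pi'}=d_\beta(\pi-\pi')$. Lemma \ref{poincare} now gives a
unique section $\Pi$ of ${\cal S}$ with $\theta_\Pi=0$ for which $M$ is
coisotropic, that is, a unique solution of (\ref{star}). It is multiplicative
by Proposition \ref{mult}.

{\it Third step: the Jacobi identity.} Let $\delta^2=0$ and $T=[\Pi,\Pi]$. By
(\ref{square}) and (\ref{key}), $T$ is a section of $\beta^*\wedge^3A$ which
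is constant on each $\beta$-fiber. Its value at a unit is its restriction to
conormal covectors. Since $M$ is coisotropic, the local functions vanishing on
$M$ are closed under the bracket defined by $\Pi$. Their Jacobiators therefore
vanish on $M$. This says that the restriction is zero, so $T=0$.
\end{pf}

\section{Jacobi groupoids and their infinitesimal invariants}
\subsection{Passing to $G\times\R$}
Let $\gr$ be any Lie groupoid, $\sigma$ a multiplicative function and
$\phi_0=d\sigma|_A$. As in \cite{IM}, make $G\times\R$ a groupoid over
$M\times\R$ by
$$\alpha(g,t)=(\alpha(g),t+\sigma(g)),\qquad \beta(g,t)=(\beta(g),t),\qquad
(g,t)(h,t+\sigma(g))=(gh,t).$$
Its $\beta$-fibers are copies of those of $G$. The sections of its Lie
algebroid $\tilde A$ are the time-dependent sections of $A$. A
time-independent section $X$ has left-invariant extension $(\lf X,0)$. Hence
such sections keep their bracket, and the anchor of $X$ is
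$\rho(X)+\phi_0(X)\partial_t$.

\begin{lemma}\label{pois}
The map $\#_{(\Lambda,E)}$ is a morphism if and only if the 2-vector $\tL$ of
(\ref{tL}) is multiplicative on $G\times\R$.
\end{lemma}
\begin{pf}
At any point $(g,t)$, let $(v,\lambda)$ stand for $v+\lambda\partial_t$ and
let $(\omega,\gamma)$ stand for $e^t(\omega+\gamma\,dt)$. Then $\#_{\tL}$
becomes $\#_{(\Lambda,E)}$, and the product of tangent vectors becomes
(\ref{TGR}). Take covectors $(\omega,\gamma)$ at $(g,t)$ and $(\nu,\zeta)$ at
$(h,t+\sigma(g))$. The sum of their values on $(v,\lambda)$ and
$(w,\lambda+v(\sigma))$ is
$$e^t\Big((\omega+e^{\sigma(g)}\zeta\,d\sigma)(v)+e^{\sigma(g)}\nu(w)
+(\gamma+e^{\sigma(g)}\zeta)\lambda\Big).$$
By (\ref{cot}), the product of covectors becomes (\ref{T*GR}), with the same
domain of definition.
\end{pf}

Next, let $d_*$ be any degree 1 derivation of $\Gamma(\wedge A)$ and let
$X_0\in\Gamma(A)$. Define a degree 1 derivation of $\Gamma(\wedge\tilde A)$ by
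\begin{equation}\label{delta}
\delta P=e^{-t}\big(d_*P+X_0\wedge(\partial_tP+pP)\big).
\end{equation}
For time-independent $P$ put $\widehat P=e^{(1-p)t}P$. Thus $\widehat X=X$ and
$\widehat 1=e^t$, and the definitions give
\begin{equation}\label{hat}
\delta\widehat P=\widehat{DP},\qquad [X,\widehat P]=\widehat{X\cdot P},\qquad
[\widehat f,\widehat P]=-\big(i(d_{\phi_0}f)P\big)^{\wedge}.
\end{equation}
In particular $\delta$ determines $D$, and so it determines $X_0=D1$ and
$d_*$.

\begin{lemma}\label{alg}
The pair $(d_*,X_0)$ makes $((A,\phi_0),(A^*,X_0))$ a generalized Lie
bialgebroid if and only if $\delta$ is a 2-differential with $\delta^2=0$. If
the rank of $A$ is not one, (\ref{B1}) and (\ref{B2}) imply (\ref{B3}).
\end{lemma}
\begin{pf}
A derivation of $\Gamma(\wedge\tilde A)$ vanishes if it kills the generators
$e^t$, $f\in C^\infty(M)$ and $X\in\Gamma(A)$, or equivalently if it kills
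every $\widehat P$. So $\delta^2=0$ if and only if $D^2=0$. Since
$D^2P=d_*^2P+d_*X_0\wedge P$, this means that $A^*$ is a Lie algebroid and
$X_0$ is a 1-cocycle.

By (\ref{hat}), the map $\Delta$ of (\ref{Delta}) satisfies
\begin{align*}
\Delta(X,Y)&=\big(D[X,Y]-X\cdot DY+Y\cdot DX\big)^\wedge,\\
\Delta(e^t,\widehat P)&=-\big(D\,i(\phi_0)P+i(\phi_0)DP+X_0\cdot P\big)^\wedge,\\
\Delta(X,\widehat f)&=\big(D(X\cdot f)-X\cdot Df+i(d_{\phi_0}f)DX\big)^\wedge .
\end{align*}
Thus $\Delta=0$ implies (\ref{B1})--(\ref{B3}).

Conversely, (\ref{B1}) and (\ref{B2}) give $\Delta(X,Y)=0$ and
$\Delta(e^t,\cdot\,)=0$, and (\ref{B3}) then amounts to $\Delta(X,f)=0$. The
latter is automatic if the rank is not one, because
$0=\Delta(X,fY)=\Delta(X,f)\wedge Y$ for all $Y$. Finally,
$0=\Delta(f,f'X)=\Delta(f,f')X$ gives $\Delta(f,f')=0$ (in rank zero this is
clear, as $\delta=0$). So $\Delta$ vanishes on all pairs of generators, and
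$\Delta=0$.
\end{pf}

\subsection{Differentiation of a Jacobi groupoid}
For a Jacobi groupoid, Lemma \ref{pois} and Proposition \ref{mult} provide a
2-differential $\delta$ of $\tilde A$ such that $\tL$ and $\delta$ satisfy
(\ref{star}) on $G\times\R$. We now compute it.

\begin{lemma}\label{ident}
The formulas (\ref{induced}) define an anchor and a skew bracket on $A^*$
obeying the Leibniz rule. If $d_*$ is the corresponding derivation and
$E=-\rt{X_0}$, then $\delta$ is given by (\ref{delta}).
\end{lemma}
\begin{pf}
We evaluate $\lf{\delta P}=[\tL,\lf P]$ at the units, on sections
$\omega,\nu$ of $A^*$ extended as in (\ref{induced}). By coisotropy,
$\#_\Lambda\omega$ is tangent to $M$, so it equals $\rho_*(\omega)$ there and
it kills $\sigma$. Also $\omega(E)=-\omega(X_0)$ on $M$. Since
$\lf t=t+\sigma$, we obtain
$$\delta t(\omega)=\tL(\omega,dt+d\sigma)=e^{-t}\omega(X_0),\qquad
\delta f(\omega)=\tL(\omega,d\alpha^*f)=e^{-t}\rho_*(\omega)f.$$
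For any vector field $U$, expanding the Lie derivatives in
$[\omega,\nu]_\Lambda$ gives the usual identity
$$-(\Lie_U\Lambda)(\omega,\nu)=(\#_\Lambda\omega)(\nu(U))
-(\#_\Lambda\nu)(\omega(U))-[\omega,\nu]_\Lambda(U).$$
For $U=\lf X$, its restriction to $M$ reads
$$e^t\,\delta X(\omega,\nu)=\rho_*(\omega)(\nu(X))-\rho_*(\nu)(\omega(X))
-[\omega,\nu]_*(X)+(X_0\wedge X)(\omega,\nu).$$
The left-hand side is tensorial in $\omega,\nu\in\Gamma(A^*)$. Hence
$[\,,]_*$ is independent of the extensions and obeys the Leibniz rule. By
(\ref{koszul}), $\delta$ agrees with (\ref{delta}) on $t$, $f$ and $X$, and
therefore everywhere.
\end{pf}

\begin{theorem}\label{down}
The data induced by any Jacobi groupoid $(\gr,\Lambda,E,\sigma)$ form a
generalized Lie bialgebroid $((A,\phi_0),(A^*,X_0))$.
\end{theorem}
\begin{pf}
Since $\tL$ is Poisson, (\ref{square}) gives $\delta^2=0$. Now apply Lemmas
\ref{ident} and \ref{alg}.
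\end{pf}

\subsection{Integration of a generalized Lie bialgebroid}
\begin{theorem}\label{up}
Let $\gr$ be a Lie groupoid with connected and simply connected
$\alpha$-fibers and with Lie algebroid $A$. For every generalized Lie
bialgebroid $((A,\phi_0),(A^*,X_0))$ there are exactly one multiplicative
function $\sigma$ and one Jacobi structure $(\Lambda,E)$ such that
$(\gr,\Lambda,E,\sigma)$ is a Jacobi groupoid which induces it.
\end{theorem}
\begin{pf}
{\it The function.} Since $\phi_0$ is a cocycle, the 1-form
$\lf X\mapsto\alpha^*(\phi_0(X))$ along the $\beta$-fibers is closed. By Lemma
\ref{poincare} for the trivial line bundle, (\ref{sigma}) has a unique
solution $\sigma$. The function $h\mapsto\sigma(gh)-\sigma(h)$ on
$\beta^{-1}(\alpha(g))$ is killed by every $\lf X$, so it is constant and
equal to $\sigma(g)$. Thus $\sigma$ is the only multiplicative function with
$d\sigma|_A=\phi_0$.

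{\it Existence.} Form the groupoid $G\times\R$, whose $\beta$-fibers are
connected and simply connected, and define $\delta$ by (\ref{delta}). By Lemma
\ref{alg} and Theorem \ref{core}, (\ref{star}) has a unique solution $\Pi$ on
$G\times\R$, and $\Pi$ is multiplicative and Poisson.

The translations $\tau_s(g,t)=(g,t+s)$ are groupoid automorphisms, and
$\tau_s^*\delta=e^{-s}\delta\tau_s^*$ by (\ref{delta}). Hence
$e^s\tau_s^*\Pi$ also solves (\ref{star}), and so it equals $\Pi$. In other
words $e^t\Pi$ is translation invariant, that is, $\Pi=\tL$ for a pair
$(\Lambda,E)$ on $G$. This pair is a Jacobi structure because $\Pi$ is
Poisson, and $(\gr,\Lambda,E,\sigma)$ is a Jacobi groupoid by Lemma
\ref{pois}. Since $\delta$ determines $d_*$ and $X_0$, Lemma \ref{ident} shows
that it induces the given generalized Lie bialgebroid.

{\it Uniqueness.} If $(\Lambda',E')$ is another such structure, then $\tL'$
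solves (\ref{star}) for the same $\delta$, by Lemma \ref{ident}. Therefore
$\tL'=\Pi$.
\end{pf}

\begin{examples}\label{ex}{\rm
{\bf 1.-} {\it Lie bialgebroids}

If $\phi_0=0$ and $X_0=0$, then $\sigma=0$ and $E=0$, and Theorem \ref{up} is
the theorem of Mackenzie and Xu \cite{MX}.

{\bf 2.-} {\it Generalized Lie bialgebras}

For $P=X$, equation (\ref{star}) on $G\times\R$ gives
$\Lie_{\lf X}\Lambda=-e^{-\sigma}\lf{DX}$. If $G$ is a Lie group, $\Lambda$
vanishes at the identity by coisotropy. So, for any path $c$ from the identity
to $g$,
$$\Lambda(g)=-(R_g)_*\int_0^1e^{-\sigma(c)}\,
{\rm Ad}_{c}\,D(c^{-1}\dot c)\,ds .$$
These are the Jacobi structures on Lie groups studied in \cite{IM2}.

{\bf 3.-} {\it The role of (\ref{B3}) in rank one}

Let $A=T\R$, the Lie algebroid of the pair groupoid $\R\times\R$. Take
$\phi_0=0$ and $X_0=0$, and give $A^*=T^*\R$ the Lie algebroid structure with
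$\rho_*(dx)=\partial_x$. Then (\ref{B1}) holds because $\wedge^2A=0$, and
(\ref{B2}) is trivial. For $X=x\partial_x$ and $f=x$, the two sides of
(\ref{B3}) are $\partial_x$ and $-\partial_x$. By Theorem \ref{down}, no
Jacobi groupoid induces these data.}
\end{examples}

{\small
\begin{thebibliography}{99}
\bibitem{BGG} A.J. Bruce, K. Grabowska, J. Grabowski: Remarks on contact and
Jacobi geometry, {\em SIGMA} {\bf 13} (2017), 059.

\bibitem{BC} H. Bursztyn, A. Cabrera: Multiplicative forms at the
infinitesimal level, {\em Math. Ann.} {\bf 353} (2012), 663--705.

\bibitem{BD} H. Bursztyn, T. Drummond: Lie theory of multiplicative tensors,
{\em Math. Ann.} {\bf 375} (2019), 1489--1554.

\bibitem{CLL} Z. Chen, H. Lang, Z. Liu: On the reduced space of multiplicative
multivectors, arXiv:2003.13384.

\bibitem{GM} J. Grabowski, G. Marmo: Jacobi structures revisited, {\em J.
Phys. A} {\bf 34} (2001), 10975--10990.

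\bibitem{IM1} D. Iglesias, J.C. Marrero: Generalized Lie bialgebroids and
Jacobi structures, {\em J. Geom. Phys.} {\bf 40} (2001), 176--200.

\bibitem{IM2} D. Iglesias, J.C. Marrero: Generalized Lie bialgebras and Jacobi
structures on Lie groups, {\em Israel J. Math.} {\bf 133} (2003), 285--320.

\bibitem{IM} D. Iglesias-Ponte, J.C. Marrero: Jacobi groupoids and generalized
Lie bialgebroids, {\em J. Geom. Phys.} {\bf 48} (2003), 385--425;
arXiv:math/0208032.

\bibitem{ILX} D. Iglesias-Ponte, C. Laurent-Gengoux, P. Xu: Universal lifting
theorem and quasi-Poisson groupoids, {\em J. Eur. Math. Soc.} {\bf 14} (2012),
681--731.

\bibitem{KS} Y. Kosmann-Schwarzbach: Exact Gerstenhaber algebras and Lie
bialgebroids, {\em Acta Appl. Math.} {\bf 41} (1995), 153--165.

\bibitem{LM} D. Li-Bland, E. Meinrenken: On the integration of Manin pairs,
arXiv:2411.17988.

\bibitem{Li} A. Lichnerowicz: Les vari\'et\'es de Jacobi et leurs alg\`ebres
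de Lie associ\'ees, {\em J. Math. Pures Appl.} {\bf 57} (1978), 453--488.

\bibitem{LW} J.-H. Lu, A. Weinstein: Poisson Lie groups, dressing
transformations, and Bruhat decompositions, {\em J. Differential Geom.}
{\bf 31} (1990), 501--526.

\bibitem{Mk} K.C.H. Mackenzie: {\em General theory of Lie groupoids and Lie
algebroids}, Cambridge University Press, 2005.

\bibitem{MX} K.C.H. Mackenzie, P. Xu: Integration of Lie bialgebroids, {\em
Topology} {\bf 39} (2000), 445--467.

\bibitem{We} A. Weinstein: Coisotropic calculus and Poisson groupoids, {\em J.
Math. Soc. Japan} {\bf 40} (1988), 705--727.

\bibitem{Xu} P. Xu: On Poisson groupoids, {\em Internat. J. Math.} {\bf 6}
(1995), 101--124.
\end{thebibliography}}
\end{document}
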